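\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\NCL}{\mathrm{NCL}}
\newcommand{\sd}{\mathrm{sd}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title[Finite subgraphs of the curve graph]{On the number and structure of finite\\ subgraphs of the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering, Conant and Gaster computed the nested complexity length of the curve graph of a surface of genus $g$ with $p$ punctures, and deduced that at most $2^{n^{2-\epsilon}}$ graphs on $n$ labeled vertices are induced subgraphs of it. We show that the true number is $(n/\log n)^{\rho n}$ up to a factor exponential in $n$, where $\rho$ is $p-3$ for spheres, $2g-1$ for closed surfaces, and $2g-2+p$ otherwise. The same count holds for the defining graphs of right-angled Artin subgroups of the mapping class group. The proof gives a new obstruction: the edges of the curve graph are covered by complete bipartite graphs, boundedly many at each vertex. We also replace nested complexity length by a strictly stronger invariant with the same value on the curve graph, and we find the exact height of the largest half-graph in the curve graph.
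\end{abstract}

\maketitle

\section{Statement of results}\label{intro}

Throughout, $S$ is a connected orientable surface of genus $g$ with $p$ punctures, and $\xi=3g-3+p\ge2$. We write $\cC(S)$ for its curve graph. The clique graph $\cC^{cl}(S)$ has multicurves as vertices, and its edges again record disjointness. As in \cite{BCG}, a graph has \emph{property $\cP_{g,p}$} if it is isomorphic to an induced subgraph of $\cC(S)$. Let $\cP_{g,p}(n)$ be the set of such graphs with vertex set $[n]=\{1,\dots,n\}$, and define $\cP^{cl}_{g,p}(n)$ in the same way from $\cC^{cl}(S)$.

\begin{question}
How many graphs have $\cP_{g,p}$, and what structure does this property force?
\end{question}

The first known obstructions to $\cP_{g,p}$ were the clique number and the chromatic number \cite{BBF,KK}. Bering, Conant and Gaster added the \emph{nested complexity length} $\NCL(G)$. This is the supremum of the lengths of sequences $b_1,\dots,b_n$ of vertices such that, for each $k<n$, some closed neighborhood $N[a_k]$ contains $b_1,\dots,b_k$ but not $b_{k+1}$. Their main theorem \cite[Theorem 2]{BCG} is
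\begin{equation}\label{bcg}
\NCL(\cC(S))=\NCL(\cC^{cl}(S))=2\xi .
\end{equation}
From it they deduce that $\cC(S)$ contains no half-graph of height greater than $2\xi$, and that $|\cP_{g,p}(n)|\le 2^{n^{2-\epsilon}}$ for some $\epsilon>0$ and large $n$. Since then, Aougab, Biringer and Gaster have shown that $\cP_{g,p}$ is decidable \cite{ABG}, and Disarlo, Koberda and de la Nuez Gonz\'alez that the theory of $\cC(S)$ is $\omega$-stable \cite{DKN}. To our knowledge neither numerical bound has been improved.

We strengthen the obstruction \eqref{bcg} and replace both bounds by sharp ones. Our main result is the count. Put
\[
\rho=\begin{cases}
p-3 & \text{if } g=0,\\
2g-1 & \text{if } p=0,\\
2g-2+p & \text{otherwise.}
\end{cases}
\]

\begin{thm}\label{main}
There is $C=C(S)$ such that, for all large $n$,
\[
C^{-n}\Big(\frac{n}{\log n}\Big)^{\rho n}\le |\cP_{g,p}(n)|\le|\cP^{cl}_{g,p}(n)|\le C^{n}\Big(\frac{n}{\log n}\Big)^{\rho n}.
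\]
Moreover, in almost every graph of either class the smallest vertex cover has size $\Theta(n/\log n)$.
\end{thm}

The right-angled Artin group $A(G)$ embeds in $\Mod(S)$ whenever $G$ has $\cP_{g,p}$ \cite[Theorem 1.1]{Kob}. If it embeds, then $G$ is an induced subgraph of $\cC^{cl}(S)$ \cite[Lemma 3.3]{KK}. This gives the following.

\begin{cor}
The number of graphs $G$ on $[n]$ for which $A(G)$ embeds in $\Mod(S)$ obeys both bounds of Theorem \ref{main}.
\end{cor}

The proof of Theorem \ref{main} rests on a description of the edges of the curve graph. A \emph{biclique} is a complete bipartite subgraph, not necessarily induced.

\begin{thm}\label{bicliques}
There is $L=L(S)$ such that the edges of $\cC^{cl}(S)$, and hence of each of its induced subgraphs, can be covered by bicliques with every vertex lying in at most $L$ of them.
\end{thm}

\begin{cor}\label{linear}
If $G\in\cP^{cl}_{g,p}(n)$ has no subgraph $K_{t,t}$, then $|E(G)|\le L(t-1)n$. In particular, if $(g,p)$ is $(0,5)$ or $(1,2)$, then every $G\in\cP_{g,p}(n)$ has at most $Ln$ edges.
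\end{cor}

\begin{proof}
We use a standard observation (see \cite{CY}). Each biclique in $G$ has a side with fewer than $t$ vertices, so it has at most $t-1$ times as many edges as vertices. Now sum over the cover. For the two surfaces named, $\cC(S)$ has no triangles and no four-cycles \cite[Remark 9]{BCG}.
\end{proof}

For these two surfaces, \cite[Question 15]{BCG} asks for a bound $O(n^{2-\epsilon})$. The absence of four-cycles alone gives $\epsilon=1/2$, and Corollary \ref{linear} gives the optimal value $\epsilon=1$.

Corollary \ref{linear} also excludes graphs that the earlier tests miss. A graph of girth at least five has $\NCL\le4$, because a sequence of length five would put three vertices in $N[a_3]\cap N[a_4]$. So the incidence graph of a finite projective plane passes the clique, chromatic and $\NCL$ tests on every $S$. If the plane is large, then the graph does not have $\cP_{g,p}$, and its Artin group does not embed in $\Mod(S)$.

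The exponent $\rho$ is itself an invariant of the curve graph, namely its VC-density.

\begin{thm}\label{traces}
In both $\cC(S)$ and $\cC^{cl}(S)$, the largest number of distinct sets $N[c]\cap A$, for $A$ a set of $n$ vertices, is $\Theta(n^\rho)$.
\end{thm}

Theorem \ref{main} is not a formal consequence of Theorem \ref{traces}, since an abstract graph may embed in many ways. For instance, graphs without four-cycles have $O(n^2)$ sets $N[c]\cap A$, yet there are $2^{\Omega(n^{3/2})}$ such graphs on $[n]$.

Next we strengthen \eqref{bcg} while keeping its constant.

\begin{definition}
The \emph{symplectic dimension} $\sd(G)$ is the least dimension of a real symplectic vector space $(V,\omega)$ containing nonzero vectors $v_a$, one for each vertex $a$ of $G$, such that $\omega(v_a,v_b)=0$ exactly when $b\in N[a]$.
\end{definition}

\begin{thm}\label{symplectic}
We have $\sd(\cC(S))=\sd(\cC^{cl}(S))=6g-6+2p$. Every graph satisfies $\NCL(G)\le\sd(G)$, and $\sd$ is unbounded on finite bipartite graphs with $\NCL\le4$.
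\end{thm}

Finally, a \emph{half-graph of height $n$} is a graph on distinct vertices $a_1,\dots,a_n$, $b_1,\dots,b_n$ in which $a_i$ is adjacent to $b_k$ exactly when $i\ge k$. Other adjacencies are unrestricted.

\begin{thm}\label{half}
Some half-graph of height $n$ has $\cP_{g,p}$ if and only if $n\le\lfloor 3\xi/2\rfloor-1$.
\end{thm}

These results do not characterize $\cP_{g,p}$, and we have not made $C$ or $L$ explicit. In particular we leave the following open.

\begin{question}
Does $|\cP_{g,p}(n)|^{1/n}(\log n/n)^{\rho}$ converge, and to what?
\end{question}

Section \ref{diagonal} contains the surface topology that produces $\rho$. Theorems \ref{bicliques} and \ref{traces} are proved in \S\ref{corners}, and Theorem \ref{main} in \S\S\ref{patterns}--\ref{proof}. Theorems \ref{symplectic} and \ref{half} are proved independently in \S\ref{last}.

\section{Notation and conventions}\label{notation}

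Curves are simple, essential and nonperipheral, and are taken up to isotopy. Two multicurves \emph{cross} if their intersection number $\iota$ is positive. Otherwise they are \emph{disjoint}, and they may share components. A curve is \emph{supported} on a subsurface if it is the core of an annular component or is nonperipheral in another component.

A set $\Gamma$ of curves fills a subsurface $\Sigma(\Gamma)$, whose boundary we regard as a possibly empty multicurve. This boundary crosses no member of $\Gamma$. A curve that crosses no member of $\Gamma$ crosses neither $\partial\Sigma(\Gamma)$ nor any curve supported on $\Sigma(\Gamma)$. Such a curve is itself supported on $\Sigma(\Gamma)$ only if it belongs to $\Gamma$.

A \emph{domain} is a connected essential subsurface other than a pair of pants; $S$ and annuli about curves are included. Two distinct domains are disjoint, nested or overlapping, where the annulus about a boundary curve of $Y$ counts as disjoint from $Y$. There are at most $\xi$ pairwise disjoint domains. A multicurve \emph{cuts} $Y$ if it crosses a curve supported on $Y$, and \emph{misses} $Y$ otherwise. It cuts $Y$ exactly when its subsurface projection $\pi_Y$ to $\cC(Y)$ is nonempty \cite{MM2}.

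Let $\Omega$ be the set of all nonempty multicurves and all complete clean markings of $S$. Markings cut every domain. Fix a marking $\mu$. For $x\in\Omega$, let the \emph{coordinate} $x_Y$ be a vertex of $\pi_Y(x)$ if $x$ cuts $Y$, and put
\[
x_Y=\mu_Y\quad\text{if $x$ misses $Y$.}
\]
We write $d_Y(x,y)$ for the distance from $x_Y$ to $y_Y$ in $\cC(Y)$. The following known facts hold with a constant $M=M(S)$.

\begin{enumerate}[(F1)]
\item \cite{MM1,MM2} The graphs $\cC(Y)$ are uniformly hyperbolic and have infinite diameter. The projection to $Y$ of a multicurve, or of all the curves of a marking, has diameter at most $M$. In particular, disjoint multicurves $a,b$ that both cut $Y$ have $d_Y(a,b)\le M$. It follows that, given finitely many multicurves cutting $Y$, some curve supported on $Y$ crosses them all. There are infinitely many such curves unless $Y$ is an annulus.

\item \cite{BKMM} For each multicurve $a$ there is a marking $\nu(a)$ with $d_Y(a,\nu(a))\le M$ for all $Y$. It is obtained by completing $a$ with the projection of $\mu$ to the complement of $a$ and to the annuli about $a$.

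\item \cite{Beh,MM2} Let $x,y$ be markings. If $Y$ and $Z$ overlap, then $x_Y$ is within $M$ of $\pi_Y(\partial Z)$ or $x_Z$ is within $M$ of $\pi_Z(\partial Y)$. If $Y$ is properly nested in $Z$ and $d_Y(x,y)>M$, then every geodesic from $x_Z$ to $y_Z$ passes within $M$ of $\pi_Z(\partial Y)$.

\item \cite[Theorem 3.2]{BM} For $x,y\in\Omega$ there is a marking $x\wedge y$ such that each $(x\wedge y)_Y$ is within $M$ of all three sides of a geodesic triangle with vertices $\mu_Y,x_Y,y_Y$. It is the centroid of $\mu,x,y$, after applying $\nu$ to multicurves. So if two of these three vertices are within $r$ of each other, then $(x\wedge y)_Y$ is within $r+M$ of both.

\item \cite[Theorem A]{Wat} For all $l$ and $k$, every sufficiently large set of curves contains $k$ curves whose projections to some domain are nonempty and pairwise more than $l$ apart. The size required depends only on $S$, $l$ and $k$.

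\item Building on \cite{BBF,BBF2,Hum}, Petyt \cite[\S\S3--4]{Pet} shows that $\Mod(S)$, and so the marking graph, has a quasi-isometric embedding $\phi=(\phi_1,\dots,\phi_D)$ in a finite product of simplicial trees which sends centroids uniformly close to medians. Extend $\phi$ to $\Omega$ using $\nu$. Root the trees at $\phi(\mu)$, and let $\wedge$ denote the nearest common ancestor, taken in each tree. Then $\phi(x\wedge y)$ is within $M$ of $\phi(x)\wedge\phi(y)$. By the distance formula \cite{MM2}, each of $\sup_Yd_Y(x,y)$ and $d(\phi(x),\phi(y))$ is bounded by a function of the other.
\end{enumerate}

A quantity is \emph{bounded} if it is bounded in terms of $S$ and the parameter $j$ under discussion. The letter $C$ denotes such bounds and may change from line to line.

\section{Diagonal systems of curves}\label{diagonal}

The exponent $\rho$ counts the independent ways in which a multicurve can be twisted so that curves disjoint from it detect the twisting.

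\begin{definition}
A \emph{diagonal system of size $q$} consists of a multicurve $c$, pairwise disjoint curves $\alpha_1,\dots,\alpha_q$, and curves $b_1,\dots,b_q$, subject to two conditions. The multicurve $c$ crosses every $\alpha_i$ and no $b_i$, and $\alpha_i$ crosses $b_l$ exactly when $i=l$.
\end{definition}

\begin{lemma}\label{diag upper}
Every diagonal system has size at most $\rho$.
\end{lemma}

\begin{proof}
The $\alpha_i$ are distinct, so $q\le\xi$. This settles the case $g=0$. It remains to show that $q\le-\chi(S)$, or else $S$ is closed and $q=1-\chi(S)$.

Let $\Sigma=\Sigma(\{b_1,\dots,b_q\})$ and let $U$ be the closure of its complement. No component of $U$ is a disk. Put the curves and $\partial\Sigma$ in pairwise minimal position. Since $c$ can be isotoped off $\Sigma$, no $\alpha_i$ lies in $\Sigma$. Thus $\alpha_i\cap\Sigma$ is a nonempty union of essential arcs. Every essential arc in $\Sigma$ meets some $b_l$, so $\alpha_i$ meets only the component of $\Sigma$ containing $b_i$. Choose an arc $\beta_i$ of $\alpha_i\cap\Sigma$. It meets $b_i$, and $b_i$ meets no other $\beta_l$.

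Cut a component $F$ of $\Sigma$ along the $q_F$ chosen arcs that it contains. The Euler characteristics of the pieces sum to $\chi(F)+q_F$. If no piece is a disk, then $q_F\le-\chi(F)$. Suppose some piece is a disk. If it bordered only one side of some $\beta_i$, then $b_i$ would have to enter and leave it through that side, forming a bigon. So the disk borders both sides of every arc that it borders, and it is the only piece. In this case we call $F$ \emph{full}. A full component has $q_F=1-\chi(F)$, has no punctures, and has an endpoint of some $\beta_i$ on each boundary circle. If $f$ components are full, then
\[
q\le f-\chi(\Sigma).
\]

Suppose annular components of $U$ join all boundary circles of some full $F$ in pairs. Then $S$ is the union of $F$ and these annuli, so $S$ is closed and $q=1-\chi(S)$.

Otherwise each full $F$ has a boundary circle that is not joined in this way to another boundary circle of $F$. Some $\alpha_i$ crosses this circle and continues as an essential arc $\lambda_F$ in $U$. This arc ends on $\partial F$, so it does not lie in an annular component of $U$. The $f$ arcs $\lambda_F$ are disjoint, and no two of them meet the same boundary circle. Cut $U$ along them. The boundary of a disk piece would involve exactly one $\lambda_F$, making that arc inessential or its component an annulus. So there is no disk piece, and $\chi(U)+f\le0$. Hence $q\le-\chi(U)-\chi(\Sigma)=-\chi(S)$.
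\end{proof}

\begin{lemma}\label{diag lower}
There is a diagonal system of size $\rho$ in which $c$ is a curve.
\end{lemma}

\begin{proof}
Suppose $g,p\ge1$. In the torus $\mathbb R^2/(\rho\mathbb Z\times\mathbb Z)$, make a small hole at each point $(i+\frac12,0)$. Turn $p$ of the holes into punctures and join the other $2g-2$ in pairs by tubes. The result is $S$. Let $\alpha_i=\{x=i\}$ and $c=\{y=\frac12\}$. Let $b_i$ bound a thin neighborhood of the segment joining the holes at $(i\pm\frac12,0)$. Then $c$ meets each $\alpha_i$ once, and $b_i$ meets $\alpha_i$ twice without forming a bigon. The required disjointness is clear.

Suppose $g=0$. Regard $S$ as the cylinder $\mathbb R\times\mathbb R/\mathbb Z$ punctured at $(i+\frac12,0)$ for $0\le i\le p-3$. Define $\alpha_i$ and $b_i$ as before for $1\le i\le p-3$. Let $c$ bound a rectangle containing these $p-2$ punctures and all the $b_i$. Each of the pairs $\alpha_i,b_i$ and $\alpha_i,c$ meets twice and cuts the sphere into four regions, each containing a puncture. So these pairs cross.

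Suppose $p=0$. Take the system just built on the sphere with $2g+2$ punctures, which has size $2g-1$. Pass to the double cover branched over the punctures. Each of the four regions above lifts to a connected region with four corners, so the preimages of each pair form no bigon. The preimage of $b_i$ is a pair of isotopic curves, and so is the preimage of $c$. Choosing one component of every preimage therefore gives a diagonal system on $S$.
\end{proof}

\begin{lemma}\label{grid}
There are distinct curves $b_{i,s}$, for $i\in[\rho]$ and $s\in\mathbb Z$, and $c_{\mathbf t}$, for $\mathbf t\in\mathbb Z^\rho$, such that $c_{\mathbf t}$ is disjoint from $b_{i,s}$ exactly when $t_i=s$.
\end{lemma}

\begin{proof}
Take the system of Lemma \ref{diag lower}, and let $\tau_i$ be the Dehn twist about $\alpha_i$. Put $b_{i,s}=\tau_i^sb_i$ and $c_{\mathbf t}=\tau_1^{t_1}\cdots\tau_\rho^{t_\rho}c$. The twists commute, and $\tau_l$ fixes $b_i$ for $l\ne i$. Since $\iota(c,b_i)=0$, \cite[Proposition 3.4]{FM} gives
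\[
\iota(c_{\mathbf t},b_{i,s})=\iota(c,\tau_i^{s-t_i}b_i)=|s-t_i|\,\iota(\alpha_i,b_i)\,\iota(\alpha_i,c).
\]
This formula distinguishes the curves within each family. Finally, $b_{i,s}$ crosses only one $\alpha_l$, while $c_{\mathbf t}$ crosses all $\rho\ge2$ of them.
\end{proof}

\section{Corners and separating multicurves}\label{corners}

We now attach a bounded list to each multicurve, in such a way that disjointness of two multicurves is witnessed by a common entry of their lists.

\begin{definition}
For $j\ge0$ and a finite set $A\subset\Omega$, the set of \emph{$j$-corners} of $A$ is
\[
E_j(A)=\{z\in\Omega:\text{for every $Y$ there is $w\in A\cup\{\mu\}$ with $d_Y(z,w)\le j$}\}.
\]
We say that $A$ \emph{$j$-generates} $z$ if $z\in E_j(A)$ and, for every $a\in A$ and every $Y$, two of the points $\mu_Y,z_Y,a_Y$ are within $j$ of each other.
\end{definition}

We write $E_j(x)$ for $E_j(\{x\})$. Note that $a\in E_j(x)$ implies $E_{j'}(a)\subset E_{j+j'}(x)$. The next lemma uses (F5) in the way that Watanabe does to bound slices of tight geodesics \cite{Wat}.

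\begin{lemma}\label{finite}
The size of $E_j(A)$ is bounded in terms of $S$, $j$ and $|A|$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve of some element of $E_j(A)$. If $\gamma$ cuts $Y$, then $\pi_Y(\gamma)$ lies within $j+M$ of one of the $|A|+1$ points $w_Y$. So among any $|A|+2$ such curves cutting $Y$, two have projections within $2j+2M$. By (F5) the number of these curves is bounded. Each element of $\Omega$ is a list of at most $2\xi$ curves.
\end{proof}

We need only one consequence of (F3), a form of the familiar fact that only disjoint domains give independent coordinates.

\begin{lemma}\label{square}
For each $j$ there is $K(j)>2j$ with the following property. Suppose $x,z,z'\in\Omega$ and domains $Y,Z$ satisfy
\[
d_Y(x,\mu),\ d_Z(x,\mu)\ge K(j),\qquad d_Y(z,x),\ d_Z(z,\mu),\ d_Y(z',\mu),\ d_Z(z',x)\le j.
\]
Then $Y$ and $Z$ are distinct and disjoint.
\end{lemma}

\begin{proof}
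By (F2), after changing the constants by $2M$, we may assume that $x,z,z'$ are markings. Take $K$ much larger than $j+M$. Then $Y\neq Z$, since $z_Y$ cannot be close to both $x_Y$ and $\mu_Y$. For each $u\in\{\mu_Y,x_Y\}$ and $v\in\{\mu_Z,x_Z\}$, one of the markings $\mu,x,z,z'$ has coordinates within $j$ of $u$ and of $v$.

If $Y$ and $Z$ overlap, choose $u$ and $v$ at distance at least $K/2-M$ from $\pi_Y(\partial Z)$ and $\pi_Z(\partial Y)$ respectively. The corresponding marking violates (F3).

If the domains are nested, say $Y$ in $Z$, choose $v$ in the same way. The two markings corresponding to $v$ are within $2j$ of each other in $\cC(Z)$, so a geodesic joining them stays far from $\pi_Z(\partial Y)$. But they are at least $K-2j$ apart in $\cC(Y)$, again violating (F3).
\end{proof}

Let $a$ and $\sigma$ be disjoint multicurves. The \emph{position} of $a$ relative to $\sigma$ records which components of $\sigma$ belong to $a$, and which components of $S\setminus\sigma$ contain curves of $a\setminus\sigma$. There are boundedly many positions.

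We say that $\sigma$ \emph{separates} $a$ from $b$ if neither crosses $\sigma$, and no component of $S\setminus\sigma$ contains both a curve of $a\setminus\sigma$ and a curve of $b\setminus\sigma$. This depends only on the two positions, and it implies that $a$ and $b$ are disjoint. Put $K_0=K(M)$ and $j_0=K_0+2M$.

\begin{lemma}\label{separate}
Any two disjoint multicurves $a,b$ are separated by a multicurve $\sigma(a,b)$ such that both $a$ and $b$ cut every domain $Z$ with $d_Z(\sigma(a,b),\mu)>j_0$. In particular $\sigma(a,b)\in E_{j_0}(a)\cap E_{j_0}(b)$.
\end{lemma}

\begin{proof}
Let $\cY$ be the set of domains $Y$ missed by $b$ with $d_Y(a,\mu)\ge K_0+M$. Let $\Gamma$ consist of the components of $a$ and all curves supported on members of $\cY$. Put $\sigma=\partial\Sigma(\Gamma)$. Since $b$ crosses no member of $\Gamma$, the multicurve $\sigma$ is nonempty and separates $a$ from $b$. Also $\sigma$ misses every member of $\cY$.

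Suppose $d_Z(\sigma,\mu)>j_0$. Then $\sigma$ crosses a curve supported on $Z$, so some member of $\Gamma$ crosses that curve and cuts $Z$. Assume that $a$ misses $Z$. Then this member of $\Gamma$ is supported on some $Y\in\cY$, so $Y$ and $Z$ are not disjoint. But $a_Z=\mu_Z$ and $\sigma_Y=\mu_Y$, so Lemma \ref{square} applies with $x=a\cup\sigma$, $z=a$, $z'=\sigma$ and $j=M$. This is a contradiction, so $a$ cuts $Z$.

Now (F1) gives $d_Z(a,\mu)>K_0+M$. If $b$ missed $Z$, then $Z$ would belong to $\cY$, and $\sigma$ would miss it. So $b$ cuts $Z$ as well. The last statement follows from (F1).
\end{proof}

The conclusion is symmetric in $a$ and $b$, so we fix one $\sigma(a,b)$ for each unordered pair.

\begin{proof}[Proof of Theorem \ref{bicliques}]
For a multicurve $\sigma$ and a position $P$, let $X_{\sigma,P}$ be the set of multicurves $a$ that have position $P$ relative to $\sigma$ and satisfy $\sigma\in E_{j_0}(a)$. Whenever $P\ne P'$ are positions that $\sigma$ separates, take the biclique with sides $X_{\sigma,P}$ and $X_{\sigma,P'}$.

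Two multicurves that are separated by $\sigma$ and have the same position are contained in $\sigma$, and so are equal. Hence these bicliques cover every edge, by Lemma \ref{separate}. Each vertex lies in boundedly many of them, by Lemma \ref{finite}.
\end{proof}

The next two lemmas show that many corners can be generated by a few elements. They have parallel proofs, and give the exponents $\rho$ and $\xi$ respectively.

\begin{lemma}\label{rho}
Let $A$ be a finite set of multicurves disjoint from a multicurve $c$. Some $A_0\subset A$ with $|A_0|\le\rho$ $j_0$-generates $\sigma(a,c)$ for every $a\in A$.
\end{lemma}

\begin{proof}
Let $\cY$ be the set of domains $Y$ that have $d_Y(c,\mu)\ge K_0$ and are cut by a member of $A$. Choose a minimal subset $A_0=\{a_1,\dots,a_q\}$ such that each $Y\in\cY$ is cut by some $a_i$. By minimality there are $Y_i\in\cY$ such that $a_l$ cuts $Y_i$ exactly when $l=i$. By Lemma \ref{square}, applied with $x=c$, the $Y_i$ are pairwise disjoint.

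Choose a curve $\alpha_i$ supported on $Y_i$ that crosses both $c$ and $a_i$, and a component $b_i$ of $a_i$ that crosses $\alpha_i$. This is a diagonal system, so $q\le\rho$ by Lemma \ref{diag upper}.

Let $\sigma=\sigma(a,c)$ and suppose $d_Z(\sigma,\mu)>j_0$. Then $a$ and $c$ cut $Z$, and $d_Z(c,\mu)\ge K_0$. So $Z\in\cY$, and some $a_i$ cuts $Z$. Every $a_i$ that cuts $Z$ satisfies $d_Z(a_i,\sigma)\le d_Z(a_i,c)+d_Z(c,\sigma)\le2M$. Every other $a_i$ has coordinate $\mu_Z$. So $A_0$ $j_0$-generates $\sigma$.
\end{proof}

\begin{lemma}\label{xi}
Let $x\in\Omega$ and $A\subset E_j(x)$. Some $A_0\subset A$ with $|A_0|\le\xi$ $(K(j)+j)$-generates every member of $A$.
\end{lemma}

\begin{proof}
Say that $z\in A$ \emph{covers} $Y$ if $d_Y(x,\mu)\ge K(j)$ and $d_Y(z,x)\le j$. Choose a minimal $A_0\subset A$ covering every domain that $A$ covers. Each member of $A_0$ covers a domain that no other member covers. In that domain the other members are within $j$ of $\mu$. By Lemma \ref{square} these domains are pairwise disjoint, so $|A_0|\le\xi$.

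Let $z\in A$. If $z$ does not cover $Y$, then $d_Y(z,\mu)\le K(j)+j$. If it does, then $d_Y(z,a)\le2j$ for some $a\in A_0$. Finally, for any $a\in A_0$ and any $Y$, either one of $z_Y,a_Y$ is within $j$ of $\mu_Y$, or both are within $j$ of $x_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{traces}]
Apply Lemma \ref{rho} to $c$ and $N[c]\cap A$. It shows that $N[c]\cap A$ is the set of members of $A$ separated from $c$ by some multicurve in $E_{j_0}(A_0)$. This set is determined by $A_0$, together with which multicurves of $E_{j_0}(A_0)$ are disjoint from $c$ and the position of $c$ relative to each of them. There are $O(n^\rho)$ choices for $A_0$, and boundedly many for the rest.

For the lower bound, the $\rho k$ curves $b_{i,s}$ with $s\in[k]$ in Lemma \ref{grid} have at least $k^\rho$ subsets of the form $N[c]\cap A$.
\end{proof}

\section{Counting coincidences of corners}\label{patterns}

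Fix an enumeration of every set $E_j(A)$. The \emph{$j$-pattern} of a tuple of multicurves $(x_1,\dots,x_k)$ is the set of quadruples $(i,r,i',r')$ such that the $r$th element of $E_j(x_i)$ equals the $r'$th element of $E_j(x_{i'})$. Let $P_j(k)$ be the number of $j$-patterns of $k$-tuples, with $P_j(0)=1$.

\begin{prop}\label{pattern count}
For all $j$ and $\epsilon>0$ there is $C$ such that $P_j(k)\le C^kk^{(\xi+\epsilon)k}$ for all $k\ge1$.
\end{prop}

We first prove a bound with a worse exponent, and then improve it by iteration. Each iteration increases $j$, so it is essential that the first exponent does not depend on $j$.

\begin{lemma}\label{crude}
With $D$ as in {\rm(F6)}, for each $j$ there is $C$ such that $P_j(k)\le C^kk^{Dk}$.
\end{lemma}

\begin{proof}
In a rooted tree, write $u\le v$ if $u$ lies on the path from the root to $v$. If $z\in E_j(x)$, then by (F4) every coordinate of $z\wedge x$ is within $j+M$ of that of $z$. By (F6), $\phi(z)$ is within some bounded integer distance $r$ of $\phi(z)\wedge\phi(x)$.

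For any $z\in\Omega$, let $z^s$ be the ancestor of $\phi_s(z)$ at distance $r$, or the root if there is none. Then
\[
z^s\le\phi_s(x)\qquad\text{whenever }z\in E_j(x).
\]
By (F6) and Lemma \ref{finite}, boundedly many elements of $\Omega$ share a given tuple $(z^1,\dots,z^D)$. So we may color $\Omega$ with boundedly many colors so that the color and the tuple determine $z$. The colors of the corners of $x_1,\dots,x_k$ can be chosen in at most $C^k$ ways. It therefore suffices to show, for each $s$, that there are at most $C^kk^k$ patterns of equalities among the vertices $z^s$, where $z$ runs through the lists $E_j(x_i)$.

Fix $s$. For a vertex $t$ of the $s$th tree, let $I(t)=\{i:t\le\phi_s(x_i)\}$ and
\[
\cB(t)=\{z^s:\ z\in E_j(x_i)\text{ for some }i\in I(t),\text{ and }z^s\le t\}.
\]

\emph{Claim: the size of $\cB(t)$ is bounded.} We may assume that $I(t)$ is nonempty. Let $u$ be the meet of the points $\phi(x_i)$, $i\in I(t)$, so that $t\le u_s$. In a tree, the meet of a finite set is the meet of two of its members. So $u$ is the meet of at most $2D$ of the $\phi(x_i)$. Taking the iterated meet of the corresponding $x_i$ gives $y\in\Omega$ with $\phi(y)$ boundedly close to $u$.

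For every $i\in I(t)$ we have $\phi(x_i)\wedge u=u$. By (F6), all coordinates of $x_i\wedge y$ are therefore boundedly close to those of $y$. Now let $z\in E_j(x_i)$. If $z_Y$ is close to $\mu_Y$, then so is $(z\wedge y)_Y$. If $z_Y$ is close to $(x_i)_Y$, then by hyperbolicity $(z\wedge y)_Y$ is close to $(x_i\wedge y)_Y$, and so to $y_Y$. Hence $z\wedge y\in E_{j'}(y)$ for a bounded $j'$.

Suppose also that $z^s\le t$. Then $\phi_s(z)\wedge u_s$ lies between $z^s$ and $\phi_s(z)$, so $z^s$ is boundedly close to $\phi_s(z\wedge y)$. Thus $\cB(t)$ lies on a single path and in a bounded neighborhood of $\phi_s(E_{j'}(y))$. The claim follows from Lemma \ref{finite}.

Let $V$ consist of the root, the vertices $\phi_s(x_i)$, and the vertices $z^s$ for $z\in\bigcup_iE_j(x_i)$. Ordered by $\le$, it forms a rooted tree with at most $Ck$ vertices. If $t'$ is the parent of $t$ in this tree, then $\cB(t)\subset\cB(t')\cup\{t\}$. We record:
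\begin{enumerate}
\item the shape of $V$ as a plane rooted tree;
\item each $\cB(t)$, for $t\in V$, as a subset of $\cB(t')\cup\{t\}$, or of $\{t\}$ at the root;
\item the location in $V$ of each $\phi_s(x_i)$;
\item for each $i$ and each $z\in E_j(x_i)$, which element of $\cB(\phi_s(x_i))$ is $z^s$.
\end{enumerate}
Item (3) has at most $(Ck)^k$ possibilities, and by the claim the others have at most $C^k$. These data determine all equalities among the $z^s$.
\end{proof}

Given a tuple $(x_1,\dots,x_k)$ and a set $I\subset[k]$ with $|I|\le\xi$, say that $z\in\Omega$ is \emph{$j$-anchored at $I$} if it is $j$-generated by a set of at most $\xi$ elements of $\bigcup_{i\in I}E_j(x_i)$. This property persists when $j$ increases.

\begin{lemma}\label{labels}
Let $j'=4j+4M$. For each tuple, one can give every pair $(z,I)$ a label from a fixed set of bounded size so that the following holds. If $z$ is $j$-anchored at $I$ and $z'$ is $j$-anchored at $I'$, then whether $z=z'$ is determined by $I$, $I'$, the two labels, and the $j'$-pattern of $(x_i)_{i\in I\cup I'}$.
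\end{lemma}

\begin{proof}
An \emph{address of $z$ in $I$} is a list $((i_1,r_1),\dots,(i_m,r_m);r)$, with $0\le m\le\xi^2$ and all $i_l\in I$, that describes $z$ as follows. If $w_l$ is the $r_l$th element of $E_{j'}(x_{i_l})$, then $z$ is the $r$th element of $E_{j'}(\{w_1,\dots,w_m\})$. The label of $(z,I)$ is the set of all addresses of $z$ in $I$, with indices recorded by their rank in $I$. By Lemma \ref{finite} there are boundedly many labels.

Say that two addresses \emph{match} if they name the same sequence $w_1,\dots,w_m$ and the same $r$. The $j'$-pattern decides this, and matching addresses describe the same element. It remains to show that if $z$ is anchored at both $I$ and $I'$, then it has matching addresses in $I$ and $I'$.

Let $A$ and $A'$ be the two generating sets. For $a\in A$ and $a'\in A'$ put
\[
w(a,a')=(z\wedge a)\wedge(z\wedge a').
\]
Fix $Y$. By (F4) and the definition of generation, $(z\wedge a)_Y$ is within $j+M$ of $\mu_Y$, or within $j+M$ of both $z_Y$ and $a_Y$. The same holds for $a'$. If the first alternative holds for $a$ or for $a'$, then $w(a,a')_Y$ is within $j+2M$ of $\mu_Y$. If the second holds for both, then $w(a,a')_Y$ is within $3j+4M$ of $z_Y$, $a_Y$ and $a'_Y$. So $w(a,a')$ is a $(3j+4M)$-corner of $a$ and of $a'$. Hence it lies in $E_{j'}(x_i)\cap E_{j'}(x_{i'})$ for some $i\in I$ and $i'\in I'$.

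If $d_Y(z,\mu)>j$, then some $a\in A$ and some $a'\in A'$ are within $j$ of $z$ in $\cC(Y)$. For this pair the second alternative holds for both, so $w(a,a')_Y$ is within $j'$ of $z_Y$. Therefore $z$ is a $j'$-corner of the set of all $w(a,a')$. This gives the matching addresses.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pattern count}]
Fix $j$, and let $j_1=K(j)+j$ and $j_2=4j_1+4M$. Consider a tuple $(x_1,\dots,x_k)$. Call $z\in E_j(x_i)$ \emph{shared} if it also lies in $E_j(x_{i'})$ for some $i'\ne i$. By Lemma \ref{xi}, the shared elements of $E_j(x_i)$ are all $j_1$-generated by at most $\xi$ of them. So they are all $j_1$-anchored at a single set $I_i\subset[k]\setminus\{i\}$.

Join each $i$ to the members of $I_i$. Every subgraph of the resulting graph has average degree at most $2\xi$, so the graph is $(2\xi+1)$-colorable. It therefore has an independent set $J$ of size $m=\lceil k/(2\xi+1)\rceil$. For $i\in J$ the set $I_i$ avoids $J$. For $i\notin J$, each $z\in E_j(x_i)$ generates itself, and so is $j_1$-anchored at $\{i\}$.

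By Lemma \ref{labels}, the $j$-pattern of the tuple is determined by the following data:
\begin{enumerate}
\item the set $J$, and the sets $I_i$ for $i\in J$;
\item the $j_2$-pattern of $(x_i)_{i\notin J}$;
\item for each $i$, the size of $E_j(x_i)$, which of its elements are shared, and their labels.
\end{enumerate}
Hence
\[
P_j(k)\le C^k\,k^{\xi m}\,P_{j_2}(k-m).
\]

Call $e\ge\xi$ \emph{admissible} if for every $j$ there is $C$ with $P_j(k)\le C^kk^{ek}$ for all $k\geq 1$. By Lemma \ref{crude}, $\max(D,\xi)$ is admissible. If $e$ is admissible, the last display shows that $e-(e-\xi)/(2\xi+1)$ is admissible too. Finitely many repetitions bring $e$ below $\xi+\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The idea of the upper bound is that the two ends of an edge form a single multicurve. By Proposition \ref{pattern count} it costs about $\xi$ indices to describe, which is less than $\rho$ for each end. The vertices outside a maximal matching then cost $\rho$ indices each, by Lemma \ref{rho}. We will use the inequality
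\begin{equation}\label{slack}
\xi+2\le2\rho .
\end{equation}
It reads $p\ge5$ when $g=0$, it reads $g\ge1$ when $p=0$, and it reads $g+p\ge3$ otherwise. So it follows from $\xi\ge2$.

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound, let $k=\lceil n/\log n\rceil$ and use Lemma \ref{grid}. Assign the curves $b_{i,s}$ with $s\in[k]$ to the first $\rho k$ vertices, in a fixed order. Assign distinct curves $c_{\mathbf t}$ with $\mathbf t\in[k]^\rho$ to the other vertices. Different assignments give different graphs on $[n]$. For large $n$ we have $k^\rho\ge2n$, and $k^k=e^{O(n)}$. So the number of these graphs is at least
\[
(k^\rho/2)^{n-\rho k}\ge C^{-n}(n/\log n)^{\rho n}.
\]

For the upper bound, let $N_k$ be the number of graphs in $\cP^{cl}_{g,p}(n)$ whose largest matching has $k$ edges. Realize such a graph by multicurves $c_1,\dots,c_n$. Choose a largest matching, and order its edges by their smaller endpoints. Let $x_i=c_u\cup c_v$, where $uv$ is the $i$th edge. Then $c_u,c_v\in E_M(x_i)$ by (F1).

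For each vertex $v$, put
\[
H_v=\{\sigma(c_u,c_v):u\text{ is adjacent to }v\}.
\]
This set lies in $E_{j_0}(c_v)$, so it has bounded size. Two vertices $u\neq v$ are adjacent exactly when some member of $H_u\cap H_v$ separates $c_u$ from $c_v$.

Let $j=j_0+M$. If $v$ lies on the $i$th matching edge, then $H_v\subset E_j(x_i)$, so its members are $j$-anchored at $I_v=\{i\}$. If $v$ is unmatched, then all its neighbors are matched. By Lemma \ref{rho}, the members of $H_v$ are then all $j$-anchored at a single set $I_v\subset[k]$ with $|I_v|\le\rho\le\xi$.

By Lemma \ref{labels}, the graph is determined by the following data:
\begin{enumerate}
\item the matching, with at most $2^n(2k+1)^k$ possibilities;
\item the $(4j+4M)$-pattern of $(x_1,\dots,x_k)$, with at most $C^k(k+1)^{(\xi+1/2)k}$ possibilities by Proposition \ref{pattern count};
\item the sets $I_v$ for unmatched $v$, with at most $(k+1)^{\rho(n-2k)}$ possibilities;
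\item for each $v$ and each $\sigma\in H_v$, the label of $(\sigma,I_v)$ and the position of $c_v$ relative to $\sigma$, with at most $C^n$ possibilities.
\end{enumerate}
In (4), positions are recorded using a fixed enumeration of the components of each $\sigma$ and of its complement. By \eqref{slack},
\[
N_k\le C^n(k+1)^{(\xi+3/2)k+\rho(n-2k)}\le C^n(k+1)^{\rho n-k/2}.
\]

If $k+1\le\sqrt n$, this is at most $C^nn^{\rho n/2}$, which is negligible compared with the lower bound. Otherwise write $k+1=tn/\log n$. Then $(k+1)^{-k/2}\le\sqrt n\,e^{-tn/4}$, and so
\[
N_k\le\big(Ct^\rho e^{-t/4}\big)^n(n/\log n)^{\rho n}.
\]
The function $t^\rho e^{-t/4}$ is bounded, so summing over $k$ gives the upper bound.

This function also tends to $0$ as $t\to0$ and as $t\to\infty$. Comparing with the lower bound, we see that almost every graph in either class has $k=\Theta(n/\log n)$. The smallest vertex cover has size between $k$ and $2k$.
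\end{proof}

\section{Symplectic dimension and half-graphs}\label{last}

The vectors in Theorem \ref{symplectic} are Fenchel--Nielsen twists at a generic hyperbolic structure. The nonvanishing that we need also underlies Goldman's disjointness criterion \cite{Gol}. The comparison with $\NCL$ is a triangularity argument, like those relating Grundy domination to minimum rank \cite{Lin}.

\begin{proof}[Proof of Theorem \ref{symplectic}]
Let $b_1,\dots,b_n$ be a sequence as in the definition of $\NCL(G)$, and take vectors as in the definition of $\sd(G)$. We have $v_{b_1}\ne0$. The functional $\omega(v_{a_k},\cdot)$ vanishes on $v_{b_1},\dots,v_{b_k}$ but not on $v_{b_{k+1}}$. So the $v_{b_k}$ are linearly independent, and $\NCL(G)\le\sd(G)$. With \eqref{bcg}, this gives $2\xi\le\sd(\cC(S))\le\sd(\cC^{cl}(S))$.

For a multicurve $a$, let $\ell_a$ be its total length as a function on Teichm\"uller space. Let $t_a$ be the sum of the twist vector fields of its components. By Wolpert \cite{Wol}, the Weil--Petersson symplectic form satisfies $\omega(t_a,t_b)=t_a\ell_b$, up to a fixed nonzero factor. This function is real-analytic, and it vanishes identically if $a$ and $b$ are disjoint.

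Suppose $a$ and $b$ cross. Start at a hyperbolic structure $X$ in which the components of $a$ have equal length. The flow line of $t_a$ passes through the images of $X$ under all powers of the multitwist about $a$. The images of $b$ under these powers are distinct, and only finitely many multicurves on $X$ have length below a given bound. So $\ell_b$ is unbounded along the flow line, and $t_a\ell_b$ is not identically zero.

There are countably many crossing pairs. By Baire's theorem there is a point at which $\omega(t_a,t_b)\neq0$ for all of them. The vectors $t_a$ at this point are nonzero, since every multicurve crosses another. The tangent space has dimension $2\xi$, so $\sd(\cC^{cl}(S))\le2\xi$.

Finally, a graph on $[n]$ with $\sd=r$ is given by a zero pattern of $\binom n2$ quadratic polynomials in $rn$ variables. There are $n^{O(rn)}$ such patterns \cite{RBG}. Subgraphs of incidence graphs of projective planes give $2^{\Omega(n^{3/2})}$ bipartite graphs on $[n]$ without four-cycles, and all of these have $\NCL\le4$ by \S\ref{intro}. So $\sd$ is unbounded on them.
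\end{proof}

The upper bound in Theorem \ref{half} refines the argument with chains of subsurfaces in \cite[\S3]{BCG}. There, each step of the chain that does not raise the complexity uses up one curve of a multicurve. We show that in a half-graph each such step uses up two.

\begin{proof}[Proof of Theorem \ref{half}]
Let curves $a_1,\dots,a_n,b_1,\dots,b_n$ form a half-graph, and let $b_{n+1}$ be any curve crossing $a_n$. Put $\Sigma_k=\Sigma(\{b_1,\dots,b_k\})$. Let $\xi_k$ be the size of a maximal multicurve supported on $\Sigma_k$, so that $1=\xi_1\le\dots\le\xi_{n+1}\le\xi$. Call $k\in[n]$ \emph{flat} if $\xi_{k+1}=\xi_k$. If there are $f$ flat indices, then $n\le\xi-1+f$. We show that $2f\le\xi$.

Let $k$ be flat. A maximal multicurve supported on $\Sigma_k$ is then maximal on $\Sigma_{k+1}$, which has the following consequence.
\begin{quote}
$(*)$ A curve supported on $\Sigma_{k+1}$ that crosses none of $b_1,\dots,b_k$ is one of $b_1,\dots,b_k$.
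\end{quote}
The curve $a_k$ crosses $b_{k+1}$, and by $(*)$ it is not supported on $\Sigma_{k+1}$. So it crosses a curve $\gamma_k$ of $\partial\Sigma_{k+1}$.

Since $b_{k+1}$ crosses $a_k$, it is not supported on $\Sigma_k$. By $(*)$ it crosses one of $b_1,\dots,b_k$. So it crosses a curve $\delta_k$ of $\partial\Sigma_k$. This curve is supported on $\Sigma_{k+1}$, so by $(*)$ it is one of $b_1,\dots,b_k$.

The $2f$ curves $\gamma_k,\delta_k$ are pairwise disjoint, being boundary curves of nested subsurfaces. We check that they are distinct.
\begin{enumerate}
\item The $\delta_k$ are distinct, since $b_{k+1}$ is the first $b_i$ that crosses $\delta_k$.
\item The $\gamma_k$ are distinct, since $a_k$ is the last $a_i$ that crosses $\gamma_k$.
\item If $\gamma_k=b_i$ with $i\le n$, then $i=k+1$, for the reason given in (2). But $b_{k+1}$ crosses $\delta_k$ and $\gamma_k$ does not. So no $\gamma_k$ equals any $\delta_{k'}$.
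\end{enumerate}
Hence $2f\le\xi$, and $n\le\lfloor3\xi/2\rfloor-1$.

For the converse it suffices to realize the height $n=\xi+e-1$, where $e=\lfloor\xi/2\rfloor$. A surface of complexity at least two contains a curve cutting off a one-holed torus or a four-holed sphere, and the other side has complexity smaller by two. Starting from $R_0=S$, split $R_{i-1}=F_i\cup R_i$ in this way for $1\le i\le e$. Choose crossing curves $b_{2i-1},b_{2i}$ supported on $F_i$.

Extend $b_1,b_3,\dots,b_{2e-1}$ and the boundaries of the $F_i$ to a pants decomposition. List its curves other than the $b_{2i-1}$ as $\eta_1,\dots,\eta_{\xi-e}$, where $\eta_1$ is the curve between $F_e$ and $R_e$. Let $G_t$ be the component of $S\setminus\bigcup_{s>t}\eta_s$ containing $F_e$. Since $S$ is connected, we may order the list so that $\eta_1,\dots,\eta_t$ are supported on $G_t$ for every $t$. Now make the following choices in order.
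\begin{enumerate}
\item For $1\le t\le\xi-e$, put $a_{2e+t-1}=\eta_t$.
\item For $k<2e$, the component of $S\setminus\Sigma(\{b_1,\dots,b_k\})$ containing $R_e$ is a nonannular domain cut by $b_{k+1},\dots,b_{2e}$ and $\eta_1$. Let $a_k$ be a curve supported on it that crosses all of these.
\item For $1\le t<\xi-e$, each of $a_1,\dots,a_{2e+t-1}$ crosses $\eta_1$ or is one of $\eta_1,\dots,\eta_t$, and so cuts $G_t$. Let $b_{2e+t}$ be a curve supported on $G_t$ that crosses all of them.
\end{enumerate}
By (F1) there are infinitely many options in (2) and (3), so we may keep all the curves distinct. By construction, $a_i$ is disjoint from $b_k$ exactly when $i\ge k$.
\end{proof}

\end{document}
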